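\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\I}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bc}{\mathbf{c}}
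\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\res}{{\restriction}}
\newcommand{\cat}{{}^\frown}
\DeclareMathOperator{\FS}{FS}
\DeclareMathOperator{\FinBW}{FinBW}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\Sl}{Sl}

\begin{document}

\title{Consistently, all Hindman and Ramsey spaces are van der Waerden}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hindman, Ramsey and van der Waerden spaces are sequentially compact spaces modelled on three classical partition theorems. Filip\'ow, Kowitz and Kwela proved that, under the continuum hypothesis, the inclusions between such classes are governed by the Kat\v{e}tov order.

We show that without this hypothesis the picture can be entirely different. It is consistent with ZFC that every Hausdorff space which is Hindman, Ramsey or differentially compact is an $\I$-space for every $F_\sigma$ ideal $\I$.

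As a consequence, two problems in this area are independent of ZFC: whether there is a Hindman space which is not van der Waerden (Jones), and whether there is a Hindman space which is not an $\I_{1/n}$-space (Fla\v{s}kov\'a). The same holds for Ramsey spaces and for differentially compact spaces.

The model is obtained by iterating creature forcings whose norms come from a Ramsey-type rank on finite hypergraphs.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Kojman \cite{Ko1,Ko2} observed that partition theorems give rise to natural strengthenings of sequential compactness. We begin by recalling the resulting classes. In this introduction all spaces are Hausdorff.

If $\I$ is an ideal on $\omega$, then $X$ is an \emph{$\I$-space} \cite{Fl} if each sequence in $X$ has a convergent subsequence indexed by a set outside $\I$. The main examples are:
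\begin{itemize}
\item \emph{van der Waerden spaces} \cite{Ko1}, given by the ideal $\cW$ of sets that do not contain arbitrarily long arithmetic progressions;
\item \emph{$\I_{1/n}$-spaces} \cite{Fl}, given by the ideal $\I_{1/n}$ of sets $A$ with $\sum_{n\in A}\frac1{n+1}<\infty$.
\end{itemize}
Both ideals are $F_\sigma$.

Three further classes use other kinds of convergence. For an infinite $D\subseteq\omega$, let $\rho(D)$ be the set $\FS(D)$ of nonempty finite sums of distinct elements of $D$, the set $[D]^2$ of pairs from $D$, or the set $\Delta(D)$ of positive differences of elements of $D$. A space $X$ is called, respectively, \emph{Hindman} \cite{Ko2}, \emph{Ramsey} \cite{KuS} or \emph{differentially compact} \cite{Shi} if for each $X$-valued function $f$ on $\omega$ (on $[\omega]^2$ in the second case) there are an infinite $D$ and $\xi\in X$ such that every neighborhood of $\xi$ includes $f[\rho(D\setminus m)]$ for some $m$.

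Kojman and Shelah \cite{KS} used the continuum hypothesis (CH) to construct a van der Waerden space which is not Hindman. Jones \cite{Jo} obtained one from Martin's axiom for $\sigma$-centered posets, and asked about a Hindman space which is not van der Waerden. Fla\v{s}kov\'a asked about a Hindman space which is not an $\I_{1/n}$-space (see \cite{FKKT}). Filip\'ow, Kowitz, Kwela and Tryba \cite{FKKT} related both questions to the Kat\v{e}tov order. Filip\'ow, Kowitz and Kwela \cite{FKK} then placed all five classes in one framework and proved that, under CH, the Kat\v{e}tov order decides the inclusions between them. In particular, CH gives a compact Hindman space which is not an $\I_{1/n}$-space. They left open whether all Hindman spaces, or all Ramsey spaces, are van der Waerden \cite[Question~16.6]{FKK}. Their framework has been developed further in \cite{FKKKU}, and a related characterization under CH appears in \cite{KL}.

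These constructions all use an additional axiom, so they do not tell us whether the classes really differ. Our first aim is to show that in one direction they need not.

\begin{theorem}\label{thm:A}
It is consistent with ZFC that every Hindman space, every Ramsey space and every differentially compact space is an $\I$-space for every $F_\sigma$ ideal $\I$.
\end{theorem}

No large cardinals are needed. The proof uses only a weak common consequence of the three properties, which we call fan compactness. It therefore covers many other partition regular functions, and it applies to all spaces with unique limits of sequences (Theorem~\ref{thm:main} and Corollary~\ref{cor:rho}).

Our second aim is to settle the status of the problems above.

\begin{theorem}\label{thm:B}
Each of the following six statements is independent of ZFC: every Hindman (Ramsey, differentially compact, resp.) space is van der Waerden; every Hindman (Ramsey, differentially compact, resp.) space is an $\I_{1/n}$-space.
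\end{theorem}

The counterexamples needed here come from \cite{FKK}, together with a short combinatorial argument (Proposition~\ref{prop:katetov}). The substance of the theorem lies in the other direction.

The proof of Theorem~\ref{thm:A} rests on a dichotomy for a sequence in a space $X$. If its convergent subsequences are plentiful in a certain Ramsey-theoretic sense, we force a double sequence made of long stretches of subsequences with different limits. This double sequence refutes fan compactness in all later extensions. Otherwise, we force an $\I$-positive set such that, in all later extensions, its convergent subsequences have a common limit. Part~\ref{part:comb} contains the combinatorics, Part~\ref{part:forcing} the forcing, and Part~\ref{part:model} the model and its consequences.

Our forcings descend from Shelah's creature forcing for $\mathfrak b<\mathfrak s$ \cite{Sh,BS,RS}. The strategy of adding a failure of convergence and protecting it by a preservation theorem was used for Fr\'echet groups by Brendle and Hru\v{s}\'ak \cite{BH} and by Hru\v{s}\'ak and Ramos-Garc\'ia \cite{HR}. The new ingredients are the rank of Section~\ref{sec:frames} and the two density lemmas of Section~\ref{sec:density}.

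\section{Preliminaries}

Ideals are proper and contain all finite sets. By Mazur's theorem \cite{Ma}, each $F_\sigma$ ideal on $\omega$ has the form $\{A:\varphi(A)<\infty\}$ for a lower semicontinuous submeasure $\varphi$. For ideals $\I$ and $\mathcal J$, the Kat\v{e}tov relation $\I\le_K\mathcal J$ means that some function maps all $\mathcal J$-positive sets onto $\I$-positive sets.

We need little about the partition regular functions $\rho:\cF\to[\Lambda]^\omega$ of \cite[Definition~3.1]{FKK}. Here $\Omega$ and $\Lambda$ are countable, $\cF\subseteq[\Omega]^\omega$ is closed under removing finite sets, and $\rho$ is monotone. The subsets of $\Lambda$ that include no $\rho(F)$ form an ideal $\I_\rho$. A space $X$ is in $\FinBW(\rho)$ if for each $f:\Lambda\to X$ there are $F\in\cF$ and $\xi\in X$ such that every neighborhood of $\xi$ includes $f[\rho(F\setminus L)]$ for some finite $L$.

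The three functions from the introduction are partition regular, and their ideals are denoted by $\cH$, $\cR$ and $\cD$. We have $\cD\subseteq\cH$. All three ideals are Kat\v{e}tov above $\Fin^2=\Fin\otimes\Fin$ \cite[Proposition~7.2]{FKK}. The relation $\Fin^2\le_K\I_\rho$ holds exactly when $\Lambda$ has a partition into sets $\Lambda_k\in\I_\rho$, $k\in\omega$, such that each $\I_\rho$-positive set has infinite intersection with some $\Lambda_k$ \cite[Propositions~6.1 and~7.1]{FKK}.

\begin{theorem}[{\cite[Corollary~14.10]{FKK}}]\label{thm:CH}
Assume CH. If $\I\not\le_K\cH$ ($\I\not\le_K\cR$, $\I\not\le_K\cD$, resp.), then there is a compact Hausdorff Hindman (Ramsey, differentially compact, resp.) space which is not an $\I$-space. All three cases apply to $\I=\I_{1/n}$.
\end{theorem}

In forcing, $q\le p$ means that $q$ is stronger. The letter $M$ always denotes a countable elementary submodel of $H(\chi)$, for a large regular $\chi$, containing the forcing under discussion and its parameters.

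\part{Combinatorics}\label{part:comb}

\section{Fan compact spaces}

\begin{definition}
A space $X$ is \emph{fan compact} if for every double sequence $(\xi_{k,n})_{k,n\in\omega}$ in $X$ there are a point $\xi$, an infinite $K\subseteq\omega$ and infinite sets $N_k\subseteq\omega$, $k\in K$, such that each neighborhood of $\xi$ includes $\{\xi_{k,n}:n\in N_k\}$ for all but finitely many $k\in K$.
\end{definition}

Taking $\xi_{k,n}$ independent of $n$, we see that fan compact spaces are sequentially compact.

\begin{proposition}\label{prop:fan}
If $\rho$ is partition regular and $\Fin^2\le_K\I_\rho$, then every space in $\FinBW(\rho)$ is fan compact. In particular, Hindman, Ramsey and differentially compact spaces are fan compact.
\end{proposition}

\begin{proof}
Take a partition $(\Lambda_k)$ as above and enumerate each piece without repetitions. Let $f$ send the $n$-th element of $\Lambda_k$ to $\xi_{k,n}$. Let $F$ and $\xi$ be given by the definition of $\FinBW(\rho)$, and write $\Omega$ as an increasing union of finite sets $L_i$. Each $\rho(F\setminus L_i)$ is $\I_\rho$-positive, and stays so when finitely many pieces $\Lambda_k$ are removed. Hence there are $k_0<k_1<\dots$ with $\rho(F\setminus L_i)\cap\Lambda_{k_i}$ infinite. Let $K=\{k_i:i\in\omega\}$, and let $N_{k_i}$ be the set of indices of the elements of this intersection.
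\end{proof}

\section{A partition lemma for selectors}

A \emph{system} on a finite set $W$ is an upward closed family $\cL$ of nonempty subsets of $W$. It is \emph{$m$-regular} if each partition of $W$ into at most $m$ pieces has a piece in $\cL$.

Let $S$ be ordered in type at most $\omega$. A \emph{selector} of $(W_v)_{v\in S}$ on a set $t\subseteq S$ is an element of $\prod_{v\in t}W_v$. Its \emph{initial segments} are its restrictions to initial segments of $t$.

The following variant of the Nash-Williams theorem \cite{NW} is proved by a standard rank argument.

\begin{lemma}\label{lem:box}
Let $S$ have order type $\omega$, and for $v\in S$ let $\cL_v$ be a system on a finite set $W_v$. Suppose that, for each $m$, all but finitely many $\cL_v$ are $m$-regular. Let $T_0,\dots,T_r$ be sets of finite selectors. Then there are an infinite $N\subseteq S$ and sets $W'_v\in\cL_v$, $v\in N$, such that for each $i\le r$ one of the following holds:
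\begin{enumerate}
\item no finite selector of $(W'_v)_{v\in N}$ belongs to $T_i$;
\item each infinite selector of $(W'_v)_{v\in N}$ has an initial segment in $T_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E=\{(v,y):v\in S,\ y\in W_v\}$. Call $Z\subseteq E$ small if its section $Z_v$ belongs to $\cL_v$ for only finitely many $v$. By regularity, finitely many small sets do not cover $E$. So there is an ultrafilter $\cU$ on $E$ with no small members.

For a finite selector $\sigma$ and a pair $e\in E$ lying beyond the domain of $\sigma$, write $\sigma\cat e$ for the extended selector. Put $\alpha_i(\sigma)=0$ if $\sigma\in T_i$. Otherwise let $\alpha_i(\sigma)$ be the least ordinal $\alpha$ such that $\alpha_i(\sigma\cat e)<\alpha$ for $\cU$-most $e$, and $\infty$ if there is none. (As usual, this is a definition by recursion on $\alpha$.) For each $\sigma$ there is $E_\sigma\in\cU$ such that, for all $e\in E_\sigma$ and $i\le r$:
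\begin{itemize}
\item if $\alpha_i(\sigma)=\infty$, then $\alpha_i(\sigma\cat e)=\infty$;
\item if $0<\alpha_i(\sigma)<\infty$, then $\alpha_i(\sigma\cat e)<\alpha_i(\sigma)$.
\end{itemize}
Choose $v_0<v_1<\dots$ and $W'_{v_n}\in\cL_{v_n}$ so that $\{v_n\}\times W'_{v_n}\subseteq E_\sigma$ for each of the finitely many selectors $\sigma$ of $(W'_{v_l})_{l<n}$. Then (1) holds if $\alpha_i(\emptyset)=\infty$, and (2) holds otherwise.
\end{proof}

\section{Frames and their ranks}\label{sec:frames}

A \emph{slot} is a nonempty finite interval $v=[a_v,b_v]$ of positive integers. We write $v<w$ if $b_v<a_w$.

A \emph{hypergraph} is a family $\cZ$ of nonempty finite sets of slots, called \emph{edges}, such that the slots in $\Sl(\cZ)=\bigcup\cZ$ are pairwise disjoint. A \emph{frame} is a finite hypergraph. For a set $X$ of slots we put $\cZ\res X=\{t\in\cZ:t\subseteq X\}$. A sequence of nonempty frames is \emph{successive} if all slots of each frame precede all slots of the next one.

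A \emph{filling} of $\cZ$ assigns to each $v\in\Sl(\cZ)$ a set $W_v$ with $|W_v|\le b_v$ and an $a_v$-regular system $\cL_v$ on $W_v$.

\begin{definition}
We define the relation $\rk\cZ\ge r$ for frames $\cZ$ by induction on $r\in\omega$. We put $\rk\cZ\ge0$ if $\cZ\ne\emptyset$. We put $\rk\cZ\ge r+1$ if the following three conditions hold.
\begin{itemize}
\item[(F1)] Each coloring of $\Sl(\cZ)$ with $r+1$ colors has a color class $X$ with $\rk(\cZ\res X)\ge r$.
\item[(F2)] For each filling of $\cZ$, and each coloring with $r+1$ colors of the selectors of $(W_v)$ on edges of $\cZ$, there are $\cZ'\subseteq\cZ$ with $\rk\cZ'\ge r$ and sets $W'_v\in\cL_v$ such that all selectors of $(W'_v)$ on edges of $\cZ'$ have the same color.
\item[(F3)] The frame $\partial_r\cZ=\{X\subseteq\Sl(\cZ):\rk(\cZ\res X)\ge r\}$ satisfies $\rk(\partial_r\cZ)\ge r$.
\end{itemize}
\end{definition}

An easy induction on $r$ shows that each of (F1)--(F3), and hence the relation $\rk\cZ\ge r$, passes from $\cZ$ to any larger frame. By (F1), $\rk\cZ\ge r+1$ implies $\rk\cZ\ge r$. The definition is finitary, so it is absolute.

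\subsection{Frames of large rank}

Call a hypergraph $\cY$ \emph{thick} if one of the following holds:
\begin{itemize}
\item[(T1)] $\Sl(\cY)$ is infinite, and each infinite subset of $\Sl(\cY)$ has an initial segment in $\cY$;
\item[(T2)] all slots of $\cY$ are singletons, and each partition of $\Sl(\cY)$ into finitely many pieces has a piece which includes an edge.
\end{itemize}

\begin{lemma}\label{lem:exist}
For every $r$, each thick hypergraph includes a frame of rank at least $r$.
\end{lemma}

\begin{proof}
We first note two properties of a thick hypergraph $\cY$.
\begin{itemize}
\item[(a)] Each finite coloring of $\Sl(\cY)$ has a color class $X$ with $\cY\res X$ thick.
\item[(b)] For each filling of $\cY$ and each finite coloring of the selectors on its edges, there are a thick $\cY'\subseteq\cY$ and sets $W'_v\in\cL_v$ such that all selectors of $(W'_v)$ on edges of $\cY'$ have the same color.
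\end{itemize}

\emph{Case (T1).} In (a), any infinite color class works. For (b), let $\cY^*$ consist of the edges with no proper initial segment in $\cY$. Let $T_i$ be the set of selectors of color $i$ on edges of $\cY^*$. Since $a_v\to\infty$, Lemma~\ref{lem:box} applies and gives $N$ and $(W'_v)$. The set $N$ includes an edge of $\cY^*$, so alternative (2) holds for some $i$. A selector of $(W'_v)$ on an edge of $\cY^*\res N$ extends to an infinite selector, and is the only initial segment of the latter that lies on an edge of $\cY^*$. Hence it has color $i$. Take $\cY'=\cY^*\res N$.

\emph{Case (T2).} Here thickness means infinite chromatic number. If the vertices, or the edges, are split into finitely many parts, then one of the resulting hypergraphs still has infinite chromatic number. This gives (a). For (b), note that $|W_v|\le b_v=a_v$, so $\cL_v$ contains a singleton $W'_v$. With this choice, the coloring of selectors becomes a coloring of edges.

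Now we argue by induction on $r$, the case $r=0$ being trivial. Assume the lemma for $r$, and let $\cY_m$ be the restriction of a thick $\cY$ to its first $m$ slots. By monotonicity, it suffices to show that each of (F1)--(F3) holds for some $\cY_m$.

Suppose that (F2) fails for all $m$. We may assume $W_v\subseteq\{1,\dots,b_v\}$ in all fillings. Then there are finitely many counterexamples for each $m$, and counterexamples restrict to counterexamples. K\"onig's lemma gives one filling and one coloring for $\cY$ whose restrictions are counterexamples for all $m$. This contradicts (b) and the inductive hypothesis. The same argument, with (a), gives (F1).

Finally, let $\cY^+$ be the family of finite $X\subseteq\Sl(\cY)$ with $\rk(\cY\res X)\ge r$. It is thick. Under (T1) this follows by applying the inductive hypothesis to $\cY\res X$ for infinite $X$, and under (T2) it follows from (a) and the inductive hypothesis. So $\cY^+$ includes a frame of rank at least $r$. That frame is included in $\partial_r\cY_m$ for large $m$, which gives (F3).
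\end{proof}

\subsection{Composition of frames}

A frame $\cZ$ \emph{fits} in a slot $w$ if there is $m$ with $(m+1)!\le b_w$ such that all slots of $\cZ$ are included in $[a_w,m]$. In this case, any filling of $\cZ$ has at most $\prod_{v\in\Sl(\cZ)}(1+b_v)\le b_w$ selectors.

Let $\cY$ be a frame, and for each $w\in\Sl(\cY)$ let $\cZ_w$ be a nonempty frame fitting in $w$. Their \emph{composition} is the frame
\[
\cY[\cZ_w]=\Big\{\bigcup_{w\in t}t_w:\ t\in\cY\text{ and }t_w\in\cZ_w\text{ for all }w\in t\Big\}.
\]

\begin{lemma}\label{lem:comp}
If $\rk\cY\ge r$ and $\rk\cZ_w\ge r+a_w$ for all $w\in\Sl(\cY)$, then $\rk\cY[\cZ_w]\ge r$.
\end{lemma}

\begin{proof}
The case $r=0$ is trivial. Assume the lemma for $r$, and let $\rk\cY\ge r+1$ and $\rk\cZ_w\ge r+a_w+1$.

(F1) Let $X_0,\dots,X_r$ be the color classes. For each $w$ choose $i(w)$ with $\rk(\cZ_w\res X_{i(w)})\ge r+a_w$. There is $i$ such that $\cY'=\cY\res\{w:i(w)=i\}$ has rank at least $r$. Apply the inductive hypothesis to $\cY'[\cZ_w\res X_i]$.

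(F2) Fix a filling $(W_v,\cL_v)$ of the composition and a coloring with $r+1$ colors. Let $\widehat W_w$ be the set of selectors of $(W_v)$ on edges of $\cZ_w$, so that $|\widehat W_w|\le b_w$. Put a subset of $\widehat W_w$ in $\widehat\cL_w$ if it contains all selectors of some $(W'_v)$, with $W'_v\in\cL_v$, on the edges of some $\cZ'_w\subseteq\cZ_w$ of rank at least $r+a_w$. By (F2) for $\cZ_w$, the system $\widehat\cL_w$ is $a_w$-regular. Thus we have a filling of $\cY$.

Color a selector of $(\widehat W_w)$ on an edge of $\cY$ by the color of the union of its values. By (F2) for $\cY$, we obtain $\cY'$ and members of the systems $\widehat\cL_w$, which come with frames $\cZ'_w$ and sets $W'_v$. All selectors of $(W'_v)$ on edges of $\cY'[\cZ'_w]$ have the same color. This frame has rank at least $r$ by the inductive hypothesis.

(F3) By the inductive hypothesis, the frame $(\partial_r\cY)[\partial_{r+a_w}\cZ_w]$ has rank at least $r$. Each of its edges has the form $X=\bigcup_{w\in Y}X_w$, where $\rk(\cY\res Y)\ge r$ and $\rk(\cZ_w\res X_w)\ge r+a_w$. Using the inductive hypothesis again, we get $X\in\partial_r(\cY[\cZ_w])$.
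\end{proof}

\part{Forcing}\label{part:forcing}

Each of our forcings adds an increasing sequence $(x_j)_{j\in\omega}$ of natural numbers. To view it as a double sequence, we fix a function $\col:\omega\to\omega$ with all fibers infinite, and think of $x_j$ as lying in the column $\col(j)$.

\section{Creatures and conditions}

\begin{definition}
A \emph{base} $\bQ$ consists of an infinite set of pairwise disjoint slots $v$, sets $Q_v\subseteq v$, and monotone functions $\|\cdot\|_v:\cP(Q_v)\to\omega$ such that:
\begin{enumerate}
\item $\|\emptyset\|_v=0$ and $\|Q_v\|_v\to\infty$;
\item each partition of a set $B\subseteq Q_v$ into at most $a_v$ pieces has a piece $B'$ with $\|B'\|_v\ge\|B\|_v-1$.
\end{enumerate}
The \emph{trivial base} $\bQ_0$ has the slots $v=\{z\}$ for $z\ge1$, with $Q_v=\{z\}$ and $\|Q_v\|_v=z$. We identify its slots with the corresponding integers.
\end{definition}

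Fix a base $\bQ$. A \emph{creature} is a triple $c=(\cZ,(B_v),u)$, where:
\begin{itemize}
\item $\cZ$ is a nonempty frame whose slots are slots of $\bQ$;
\item $\emptyset\ne B_v\subseteq Q_v$ for $v\in\Sl(\cZ)$;
\item $u$ is a finite partial function on $\Sl(\cZ)\times\omega$ with $u(v,k)\in Q_v$.
\end{itemize}
The creature has \emph{level at least $r$} if $\rk\cZ\ge r$, $\|B_v\|_v\ge r$ for all $v$, and $u(v,k)$ is undefined whenever $k<r$. It \emph{fits} in a slot if its frame does. A \emph{subcreature} is obtained by shrinking $\cZ$ and the sets $B_v$, and restricting $u$ to the remaining slots.

A \emph{test} of $c$ is a selector $y$ of $(B_v)$ on an edge $\{v_0<\dots<v_{n-1}\}$ of $\cZ$. Given $j\in\omega$, this test \emph{produces} the \emph{$j$-move} $(z_0,\dots,z_{n-1})$, where
\[
z_i=\begin{cases}u(v_i,\col(j+i))&\text{if this is defined},\\ y(v_i)&\text{otherwise}.\end{cases}
\]
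Thus $u$ prescribes the points to be used in certain columns, and the other points are chosen freely from the sets $B_v$.

Let $(c_n)$ be creatures with successive frames. A \emph{$j$-run} of $(c_n)$ is a concatenation $m_0\cat\cdots\cat m_{k-1}$, possibly empty, where $m_i$ is a $(j+|m_0|+\dots+|m_{i-1}|)$-move of $c_{n_i}$ for some $n_0<\dots<n_{k-1}$.

If $\cY$ is a nonempty frame and $c_w$ is a creature fitting in $w$ for each $w\in\Sl(\cY)$, we define a creature $\cY[c_w]$ by composing the frames and keeping all the sets $B_v$ and all the values of the functions $u$.

\begin{lemma}\label{lem:creature}\
\begin{enumerate}
\item If $r\ge1$ and $c$ has level at least $r+1$, then for each coloring of its tests with $r+1$ colors there is a subcreature of level at least $r$ whose tests have the same color.
\item If $\rk\cY\ge r$ and each $c_w$ has level at least $r+a_w$, then $\cY[c_w]$ has level at least $r$. Each of its $j$-moves is a $j$-run of $(c_w)$ which uses exactly the creatures indexed by some edge of $\cY$.
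\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply (F2) to the filling $W_v=B_v$, $\cL_v=\{B\subseteq B_v:\|B\|_v\ge r\}$. Item (2) follows from Lemma~\ref{lem:comp}.
\end{proof}

A \emph{tail} is a sequence $\bc=(c_n)_{n\in\omega}$ of creatures with successive frames and with levels tending to infinity. Tails exist by Lemma~\ref{lem:exist}. We write $\bc_{\ge n}$ and $\bc_{>n}$ for final parts of $\bc$.

We put $\bd\le\bc$ if there are finite intervals $J_0<J_1<\dots$ such that, for all $i$ and $j$, each $j$-move of $d_i$ is a $j$-run of $(c_n)_{n\in J_i}$. We then say that $\bd$ \emph{refines} $\bc$, and that $d_i$ is \emph{built from} $(c_n)_{n\in J_i}$. Passing to a subsequence, to subcreatures or to compositions gives a refinement, provided the result is a tail.

\begin{definition}
A \emph{stem} is a finite increasing sequence of natural numbers. The forcing $\PP(\bQ)$ consists of the pairs $(s,\bc)$, where $s$ is a stem and $\bc$ is a tail whose slots lie above all entries of $s$. We put $(s',\bd)\le(s,\bc)$ if, for some $n$, the stem $s'$ is $s$ followed by an $|s|$-run of $(c_l)_{l<n}$, and $\bd\le\bc_{\ge n}$.
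\end{definition}

Both orders are transitive, and $|\PP(\bQ)|=\mathfrak c$. The union of the stems in a generic filter $G$ is the \emph{generic sequence} $(x_j)_{j\in\omega}$. A condition $(s,\bc)$ forces that it consists of $s$ followed by one move of each of infinitely many creatures $c_n$. A move which starts at the index $j$ is a $j$-move.

\begin{lemma}\label{lem:read}
Let $\bc$ be a tail and let $E_a$, $a\in\omega$, be dense open subsets of $\PP(\bQ)$. There is $\bd\le\bc$ such that, for each $a$:
\begin{enumerate}
\item $d_a$ has level at least $2a$, and its slots are included in $[a,\infty)$;
\item $(s\cat m,\bd_{>a})\in E_a$ for each stem $s$ with entries below $a$ and each $|s|$-move $m$ of $d_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E$ be dense open and let $(s,\bc)$ be a condition. Say that a tail $\bd$ \emph{settles} $(s,E)$ if $(s\cat m,\bd_{>n})\in E$ for each $n$ and each $|s|$-move $m$ of $d_n$. This property passes to refinements of $\bd$. We first show that some $\bd\le\bc$ settles $(s,E)$.

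We construct $\bc'\le\bc$ such that $c'_n$ has level at least $n+2$ and the following holds for each stem $s'$ whose entries do not go beyond the last slot of $c'_n$:
\begin{equation}\label{eq:pure}
\text{if }(s',\be)\in E\text{ for some }\be\le\bc'_{>n},\text{ then }(s',\bc'_{>n})\in E.
\end{equation}
At step $n$, choose $c'_n$ from the current tail and discard it and all earlier creatures. Then go through the finitely many relevant stems $s'$, and replace the current tail by a refinement $\be$ with $(s',\be)\in E$ whenever there is one.

Let $W_n$ be the set of tests of $c'_n$. Let $\cL_n$ consist of the subsets of $W_n$ which contain all tests of a subcreature of level at least $n+1$. This system is $(n+2)$-regular by Lemma~\ref{lem:creature}(1). A finite selector $\sigma$ of $(W_n)$ produces an $|s|$-run $m_\sigma$ of $\bc'$. Let $T$ be the set of nonempty $\sigma$ such that $(s\cat m_\sigma,\bc'_{>n})\in E$, where $n$ is the last index in the domain of $\sigma$.

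Lemma~\ref{lem:box} gives an infinite $N$ and sets $W'_n\in\cL_n$. These give a tail $\bc''=(c''_n)_{n\in N}$ of subcreatures whose tests lie in the sets $W'_n$. The condition $(s,\bc'')$ has an extension in $E$ with a stem longer than $s$. By \eqref{eq:pure}, some selector of $(W'_n)_{n\in N}$ belongs to $T$. So each infinite selector has an initial segment in $T$.

Let $\cY$ be the family of nonempty finite $t\subseteq N$ such that each selector of $(W'_n)$ on $t$ has an initial segment in $T$. By K\"onig's lemma, each infinite subset of $N$ has an initial segment in $\cY$.

Choose $n_0<n_1<\dots$ in $N$ and slots $w_0<w_1<\dots$ such that $c''_{n_k}$ fits in $w_k$ and has level at least $a_{w_k}+k$. (Choose $a_{w_k}$ first, then $n_k$, then $b_{w_k}$.) Identify $n_k$ with $w_k$. By Lemma~\ref{lem:exist} there are successive frames $\cY_i\subseteq\cY$ on these slots with $\rk\cY_i\ge i$. The slots of $\cY_i$ have indices $k\ge i$. So the compositions $d_i=\cY_i[c''_{n_k}]$ form a tail $\bd\le\bc''$.

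Each $|s|$-move $m$ of $d_i$ is produced by a selector on a member of $\cY$. That selector has an initial segment $\sigma\in T$, with last index $n$, say. Hence $(s\cat m,\bd_{>i})\le(s\cat m_\sigma,\bc'_{>n})\in E$. Thus $\bd$ settles $(s,E)$.

To prove the lemma we diagonalize. At step $a$, refine the current tail so that its slots lie in $[a,\infty)$ and it settles $(s,E_a)$ for all stems $s$ with entries below $a$. Let $d_a$ be one of its creatures of level at least $2a$, and continue with the creatures after $d_a$.
\end{proof}

\section{Scaffolds and their preservation}

\begin{definition}
A slot $w$ is \emph{$h$-long}, for $h\in\omega^\omega$, if $h(a_w)\le b_w$. A \emph{scaffold} is a successive sequence $\bY=(\cY_i)_{i\in\omega}$ of frames. It \emph{catches} $h$ if for every $r$ there are infinitely many $i$ with
\[
\rk\big(\cY_i\res\{w:w\text{ is $h$-long}\}\big)\ge r.
\]
It catches a set if it catches all members of $\omega^\omega$ in that set. A family of scaffolds is \emph{covering} if each countable subset of $\omega^\omega$ is caught by a single member of the family.
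\end{definition}

Each countable set $H\subseteq\omega^\omega$ is caught by some scaffold. Indeed, choose infinitely many disjoint slots so that, for each $h\in H$, almost all of them are $h$-long, and apply Lemma~\ref{lem:exist}.

\begin{definition}
Let $S$ be an infinite set of pairwise disjoint slots above a stem $s$. Let $\bd=(d_w)_{w\in S}$ be a tail in which each $d_w$ fits in $w$. We call $(s,\bd)$ \emph{$M$-prepared} if it is $M$-generic and forces the following: for each $h\in M[G]\cap\omega^\omega$, all but finitely many of the slots in $S$ that contain a term of the generic sequence are $h$-long.
\end{definition}

This property survives passing to an infinite subset of $S$, or to a tail of subcreatures. It also survives lowering the left endpoints of the slots in $S$, as long as they stay disjoint and above $s$. To see the last point, replace $h$ by its running maximum.

\begin{lemma}\label{lem:prepare}
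Let $(s,\bc)\in M$, and let $\bY$ catch $M$. There is an $M$-prepared condition $(s,(d_w)_{w\in S})\le(s,\bc)$ such that each $d_w$ has level at least $2a_w$ and, for each $r$, infinitely many of the frames $\cY_i\res S$ have rank at least $r$.
\end{lemma}

\begin{proof}
Let $D_i$, $i\in\omega$, list the dense open sets in $M$, and let $\dot h_i$ list the names in $M$ for members of $\omega^\omega$. Let $E^i_a$ be the set of conditions in $D_0\cap\dots\cap D_i$ that decide $\dot h_0(a),\dots,\dot h_i(a)$. Choose tails $\bc\ge\bc^0\ge\bc^1\ge\dots$, each in $M$, such that $\bc^i$ satisfies the conclusion of Lemma~\ref{lem:read} for $(E^i_a)_{a\in\omega}$.

For each $i$ there is $g_i\in M$ with the following properties for all $a\ge1$. The creature $c^i_a$ fits in $[a,g_i(a)]$. Moreover, $g_i(a)$ bounds the values of $\dot h_0(a),\dots,\dot h_i(a)$ decided by the finitely many conditions $(s'\cat m,\bc^i_{>a})$ from Lemma~\ref{lem:read}(2).

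As $\bY$ catches $g_i$, we can choose $k_0<k_1<\dots$ such that the set $S_i$ of $g_i$-long slots of $\cY_{k_i}$ satisfies $\rk(\cY_{k_i}\res S_i)\ge i$. For $w\in S_i$ put $d_w=c^i_{a_w}$, and let $S=\bigcup_iS_i$. We take $k_i$ so large that $S_i$ lies above $s$, and that the new creatures are built from members of $\bc,\bc^0,\dots,\bc^{i}$ later than all those used before. Then $\bd=(d_w)_{w\in S}$ refines $\bc$, and for $w\in S_i$ the part of $\bd$ after $d_w$ refines $\bc^i_{>a_w}$.

Consider an extension of $(s,\bd)$ whose stem has an entry in some $w\in S_i$. Its stem begins with $s'\cat m$, where the entries of $s'$ are below $a_w$ and $m$ is an $|s'|$-move of $d_w$. Therefore it extends the condition
\[
(s'\cat m,\bc^i_{>a_w})\in M\cap D_0\cap\dots\cap D_i,
\]
which forces $\dot h_l(a_w)\le g_i(a_w)\le b_w$ for all $l\le i$. Each extension of $(s,\bd)$ has further extensions of this kind with $i$ arbitrarily large. So $(s,\bd)$ is $M$-prepared.
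\end{proof}

\begin{lemma}\label{lem:catch}
Let $(s,(d_w)_{w\in S})$ be $M$-prepared, let $\bY$ be a scaffold whose slots belong to $S$, and let $r_i\to\infty$. Suppose that $\rk\cY_i\ge r_i+1$, and that $d_w$ has level at least $a_w+r_i$ for $w\in\Sl(\cY_i)$. Then the creatures
\[
e_i=(\partial_{r_i}\cY_i)[d_w]
\]
form a tail $\be\le\bd$, and $(s,\be)$ forces that $\bY$ catches $M[G]$.
\end{lemma}

\begin{proof}
By (F3) and Lemma~\ref{lem:creature}(2), $e_i$ has level at least $r_i$. The generic sequence contains moves of infinitely many $e_i$. Such a move has an entry in every slot of some set $X$ with $\rk(\cY_i\res X)\ge r_i$. Given $h\in M[G]$, all these slots are $h$-long once $i$ is large enough.
\end{proof}

We say that a forcing $\PP$ \emph{preserves catching} if, whenever $\bY$ catches $M$, each condition in $\PP\cap M$ has an $M$-generic extension forcing that $\bY$ catches $M[G]$. Such a forcing is proper, since every $M$ is caught by some scaffold.

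\begin{theorem}\label{thm:preserve}\
\begin{enumerate}
\item Each $\PP(\bQ)$ preserves catching.
\item Countable support iterations of forcings that preserve catching preserve catching.
\item If $\PP$ preserves catching and $\mathfrak Y$ is a covering family, then each member of $\omega^\omega$ in a $\PP$-extension is caught by a member of $\mathfrak Y$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Take $S$ and $\bd$ from Lemma~\ref{lem:prepare}. Choose $k_0<k_1<\dots$ such that $\cY'_i=\cY_{k_i}\res S$ has rank at least $i+1$. The slots $w$ of $\cY'_i$ satisfy $a_w\ge i$, so Lemma~\ref{lem:catch} applies to $(\cY'_i)$ with $r_i=i$. Any function caught by $(\cY'_i)$ is caught by $\bY$.

(2) This is an instance of the first preservation theorem for countable support iterations (\cite[Section~5]{Go}; see also \cite[Section~6.1]{BJ} and \cite{GK}). That theorem concerns an increasing union $\sqsubseteq\;=\bigcup_n\sqsubseteq_n$ of arithmetical relations between reals, with each $\{h:h\sqsubseteq_ng\}$ closed. A real $g$ covers $M$ if $h\sqsubseteq g$ for all $h\in M$, and every countable set is assumed to be covered by some real.

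A forcing preserves $\sqsubseteq$ if the following holds. Let $g$ cover $M$. Let a decreasing sequence $(p_k)\in M$ interpret finitely many names $\dot h_l\in M$ as functions $h_l^*$, with $h^*_l\sqsubseteq_{n_l}g$. Then some $M$-generic $q\le p_0$ forces that $g$ covers $M[G]$ and that $\dot h_l\sqsubseteq_{n_l}g$ for each $l$. The theorem states that a countable support iteration of proper forcings preserving $\sqsubseteq$ preserves $\sqsubseteq$.

Put $h\sqsubseteq_n\bY$ if there is $i$ with $h(0)\le i\le n$ such that the restriction of $\cY_i$ to the $h$-long slots has rank at least $h(0)$. Since $M$ is closed under taking maxima with constant functions, $\bY$ covers $M$ exactly when it catches $M$. The sets $\{h:h\sqsubseteq_n\bY\}$ are clopen. Hence some $p_k$ already forces $\dot h_l\sqsubseteq_{n_l}\bY$ for all $l$, and we can look for $q$ below $p_k$. Thus preserving $\sqsubseteq$ is the same as preserving catching.

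(3) Given a condition and a name, choose $M$ containing both, and a member of $\mathfrak Y$ that catches $M$.
\end{proof}

\section{Two density lemmas}\label{sec:density}

\begin{definition}
Let $\bc$ be a tail, with frames $\cZ_n$ and sets $B_v$. A set $A\subseteq\omega$ is \emph{visible} for $\bc$ if for every $r$ there are infinitely many $n$ with
\[
\rk\big(\cZ_n\res\{v:A\cap B_v\ne\emptyset\}\big)\ge r.
\]
\end{definition}

The first lemma writes visible sets into the generic double sequence.

\begin{lemma}\label{lem:seal}
Let $\bQ$ be a base, and let $\cA\subseteq\cP(\omega)$ be such that each tail over $\bQ$ has a visible set in $\cA$. Then $\PP(\bQ)$ forces that there is a covering family of scaffolds $\bY$ with the following properties. All edges of $\bY$ have two elements, and there is $A\in\cA$ such that
\begin{equation}\label{eq:seal}
\text{if }w<w'\text{ are slots of the same frame of }\bY,\ \col(j)\in w\text{ and }x_j\in w',\text{ then }x_j\in A.
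\end{equation}
\end{lemma}

\begin{proof}
It suffices, given $M$ and $(s,\bc)\in M$, to find $\bY$, $A$ and an extension of $(s,\bc)$ forcing both \eqref{eq:seal} and that $\bY$ catches $M[G]$.

Take an $M$-prepared $(s,(d_w)_{w\in S})\le(s,\bc)$ from Lemma~\ref{lem:prepare}, and let $A\in\cA$ be visible for this tail. In each $d_w$, keep only the edges all of whose slots $v$ satisfy $A\cap B_v\neq\emptyset$. For each $r$, infinitely many of the resulting subcreatures $d'_w$ have level at least $r$.

Let $a_0$ be a positive integer above the entries of $s$. Choose inductively $w_n\in S$ such that $a_n\le a_{w_n}$ and $d'_{w_n}$ has level at least $a_n+n$, and put $a_{n+1}=b_{w_n}+1$. Assign $d'_{w_n}$ to the slot $[a_n,b_{w_n}]$. We obtain an $M$-prepared condition with a new set $S'$ of slots.

By Lemma~\ref{lem:exist}, there is a scaffold $\bY$ on $S'$ with two-element edges and with $\rk\cY_i\ge i+1$. The slots of $\cY_i$ have indices $n\ge i$. So Lemma~\ref{lem:catch}, with $r_i=i$, gives a tail $\be$ such that $(s,\be)$ forces that $\bY$ catches $M[G]$.

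We now enlarge the function $u$ of each creature $e_i$. For every slot $v$ of $e_i$ pick $z_v\in A\cap B_v$. Whenever $w<w'$ are slots of $\cY_i$, $k\in w$, and $v\subseteq w'$ is a slot of $e_i$, put
\[
u(v,k)=z_v.
\]
This value was undefined before, because $k<a_{w'}$ and the creature assigned to $w'$ has level at least $a_{w'}$. Since $k\ge i$, the new creature $e^*_i$ still has level at least $i$.

Each $j$-move of $e_i^*$ is a $j$-move of $e_i$. Indeed, change the test which produces it to $z_v$ at every slot $v$ where a new value of $u$ is used. Hence $(s,\be^*)\le(s,\be)$. Finally, $(s,\be^*)$ forces \eqref{eq:seal}, since each $x_j$ lying in a slot of $\cY_i$ comes from a move of $e^*_i$.
\end{proof}

The second lemma will make all infinite subsets of the generic set visible.

\begin{lemma}\label{lem:cover}
Let $F$ assign to each base $\bQ$ a tail $F(\bQ)$ over $\bQ$. Then $\PP(\bQ_0)$ forces that there is a covering family of scaffolds $\bY$ with the following property. For some ground model base $\bQ$, the scaffold $\bY$ is the sequence of frames of a final part of $F(\bQ)$, and
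\begin{equation}\label{eq:cover}
\{x_j:j\in\omega\}\cap w\subseteq B_w\quad\text{for each slot $w$ of $\bY$},
\end{equation}
where $B_w$ are the sets attached to these slots in $F(\bQ)$.
\end{lemma}

\begin{proof}
Let $(s,\bc)\in M$, and take an $M$-prepared $(s,(d_w)_{w\in S})\le(s,\bc)$ from Lemma~\ref{lem:prepare}. Let $\cZ_w$ be the frame of $d_w$. Its slots are integers belonging to $w$.

We define a base $\bQ$ with the set of slots $S$. Put $Q_w=\Sl(\cZ_w)$. For $B\subseteq Q_w$, let $\|B\|_w$ be the largest $r\le a_w$ with $\rk(\cZ_w\res B)\ge a_w+r$, or $0$ if there is no such $r$. Then $\|Q_w\|_w=a_w$, and (F1) gives the second clause in the definition of a base.

Discard finitely many creatures of $F(\bQ)$ so that the $i$-th remaining one has level at least $r_i+1$, where $r_i\ge0$ and $r_i\to\infty$. Let $\cY_i$ be its frame. For $w\in\Sl(\cY_i)$ we have $a_w\ge\|B_w\|_w\ge r_i+1$. Hence the subcreature $d'_w$ of $d_w$ with the frame $\cZ_w\res B_w$ has level at least $a_w+r_i$.

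These subcreatures form an $M$-prepared condition with stem $s$, and it forces \eqref{eq:cover}. By Lemma~\ref{lem:catch}, one of its extensions forces that $\bY=(\cY_i)$ catches $M[G]$. The lemma follows by density.
\end{proof}

\part{Independence}\label{part:model}

\section{The model}

Start with a model $V$ of CH. Let $\PP_{\omega_2}$ be the countable support iteration of length $\omega_2$ whose iterand at each stage is the lottery sum of all forcings $\PP(\bQ)$ of the current model. (The lottery sum is the disjoint union with a new weakest element.) Let $V_\alpha$ be the extension by the first $\alpha$ stages. By Theorem~\ref{thm:preserve}, each iterand preserves catching, and so does the quotient forcing from any $V_\alpha$ to $V_{\omega_2}$.

We use the standard facts about countable support iterations of proper forcings of size $\mathfrak c$ over a model of CH \cite{BJ,BS}. The iteration is proper and $\aleph_2$-c.c., and CH holds in $V_\alpha$ for $\alpha<\omega_2$. No new reals appear at limit stages of uncountable cofinality. Moreover, for each set of reals $E\in V_{\omega_2}$ there is a club $C\subseteq\omega_2$ such that $E\cap V_\delta\in V_\delta$ for all $\delta\in C$ of cofinality $\omega_1$.

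\begin{lemma}\label{lem:stage}
In $V_{\omega_2}$, let $E$ be a set of reals, $F$ a partial function from reals to reals, $\bQ$ a base and $p\in\PP(\bQ)$. There are arbitrarily large $\delta<\omega_2$ such that:
\begin{enumerate}
\item $\bQ$, $p$, $E\cap V_\delta$ and $F\res V_\delta$ belong to $V_\delta$;
\item the generic filter at stage $\delta$ is a $\PP(\bQ)$-generic filter over $V_\delta$ containing $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
The points of cofinality $\omega_1$ in some club $C$ satisfy (1): reflect $E$ and the graph of $F$, and require that the reals of $V_\delta$ be closed under $F$. By the chain condition we may take $C\in V$. Any condition of $\PP_{\omega_2}$ has bounded support. So it can be extended by placing a name for $p$ at an arbitrarily large $\delta\in C$ of cofinality $\omega_1$. Now (2) follows by genericity.
\end{proof}

\begin{theorem}\label{thm:main}
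In $V_{\omega_2}$, every fan compact space with unique limits of sequences is an $\I$-space for every $F_\sigma$ ideal $\I$.
\end{theorem}

\begin{proof}
Work in $V_{\omega_2}$. Fix such a space $X$, a sequence $(\xi_n)$ in $X$, and an ideal $\I=\{A:\varphi(A)<\infty\}$, where $\varphi$ is a lower semicontinuous submeasure. Let $\cC$ be the family of infinite $A\subseteq\omega$ such that $(\xi_n)_{n\in A}$ converges, and denote the limit by $\lim A$. Put
\[
E=\{(A,A')\in\cC^2:\lim A\ne\lim A'\}.
\]
We have two cases.

\emph{Case (1). There is a base $\bQ$ such that, for each tail $\bc$ over $\bQ$, some pair $F(\bc)\in E$ consists of sets visible for $\bc$.}

We show that this is impossible. Apply Lemma~\ref{lem:stage} to $E$, $F$ and $\bQ$, and let $(x_j)$ be the generic sequence added at the resulting stage $\delta$. For $B\in\cC\cap V_\delta$, the family
\[
\cA_B=\{A:(A,B)\in E\cap V_\delta\}
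\]
belongs to $V_\delta$. For each tail $\bc\in V_\delta$, at least one of the two sets in $F(\bc)$ belongs to $\cA_B$. So Lemma~\ref{lem:seal} applies in $V_\delta$, and gives a family $\mathfrak Y_B$ which is covering in $V_{\delta+1}$.

Apply fan compactness to the double sequence whose $k$-th column is $(\xi_{x_j})_{\col(j)=k}$. We get a point $\xi$, an infinite set $K$ and infinite sets $N_k\subseteq\col^{-1}(k)$, $k\in K$. Each neighborhood of $\xi$ includes $\{\xi_{x_j}:j\in N_k\}$ for almost all $k\in K$. Choose $h\in\omega^\omega$ such that each interval $[a,h(a)]$ meets $K$, and meets $\{x_j:j\in N_k\}$ for every $k\in K$ below $a$.

We claim that for each $B\in\cC\cap V_\delta$ there is $A\in\cA_B$ with $\lim A=\xi$. By Theorem~\ref{thm:preserve}, some $\bY\in\mathfrak Y_B$ catches $h$. Let $A\in\cA_B$ satisfy \eqref{eq:seal} for $\bY$. Infinitely many frames of $\bY$ contain an edge $\{w<w'\}$ consisting of $h$-long slots. For each of them pick $k\in K\cap w$, and then $j\in N_k$ with $x_j\in w'$. By \eqref{eq:seal}, $x_j\in A$. In this way we get infinitely many elements $x_j$ of $A$, coming from sets $N_k$ with $k\to\infty$. The corresponding points $\xi_{x_j}$ converge both to $\lim A$ and to $\xi$. Uniqueness of limits proves the claim.

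Apply the claim to any $B\in\cC\cap V_\delta$, for instance to a coordinate of some $F(\bc)$. We get $A\in\cC\cap V_\delta$ with $\lim A=\xi$. Apply it again with $B=A$. We get $A'$ with $\lim A'=\xi$ and $\lim A'\neq\lim A$, a contradiction.

\emph{Case (2). For each base $\bQ$ there is a tail $F(\bQ)$ over $\bQ$ such that all members of $\cC$ visible for $F(\bQ)$ have the same limit.}

For $i,m\ge1$, the finite sets $t\subseteq\omega\setminus m$ with $\varphi(t)\ge i$ form a hypergraph satisfying (T2). By Lemma~\ref{lem:exist}, there is a condition $p\in\PP(\bQ_0)$ such that all edges $t$ of its $i$-th creature satisfy $\varphi(t)\ge i$. Apply Lemma~\ref{lem:stage} to $F$, $\bQ_0$ and $p$. Let $P$ be the range of the generic sequence added at the resulting stage $\delta$. Then $P$ includes edges of infinitely many creatures of $p$, so $P\notin\I$.

Lemma~\ref{lem:cover}, applied in $V_\delta$ to $F\res V_\delta$, gives a family $\mathfrak Y$ which is covering in $V_{\delta+1}$. Let $A,A'\in\cC$ be subsets of $P$. Choose $h$ such that each interval $[a,h(a)]$ meets both $A$ and $A'$. By Theorem~\ref{thm:preserve}, some $\bY\in\mathfrak Y$ catches $h$. Let $\bQ$ be the corresponding base. By \eqref{eq:cover}, both $A$ and $A'$ meet $B_w$ for each $h$-long slot $w$ of $\bY$. Hence both sets are visible for $F(\bQ)$, and so $\lim A=\lim A'$.

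Thus all convergent subsequences of $(\xi_n)_{n\in P}$ have the same limit. As $X$ is sequentially compact, $(\xi_n)_{n\in P}$ converges to that limit. Since $P\notin\I$, the proof is complete.
\end{proof}

\begin{corollary}\label{cor:rho}
In $V_{\omega_2}$, let $\rho$ be a partition regular function with $\Fin^2\le_K\I_\rho$, and let $\I$ be an ideal included in an $F_\sigma$ ideal. Then every space in $\FinBW(\rho)$ with unique limits of sequences is an $\I$-space. In particular, Theorem~\ref{thm:A} holds.
\end{corollary}

\begin{proof}
Combine Proposition~\ref{prop:fan} and Theorem~\ref{thm:main}.
\end{proof}

The inclusion we have obtained is proper.

\begin{proposition}\label{prop:cube}
In $V_{\omega_2}$ we have $\mathfrak b=\aleph_1<\mathfrak s=\aleph_2$. The space $2^{\omega_1}$ is an $\I$-space for every $F_\sigma$ ideal $\I$, but it is not fan compact.
\end{proposition}

\begin{proof}
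Each $h\in\omega^\omega$ is caught by a scaffold from $V$. So $h(a_w)\le b_w$ for infinitely many slots $w$ of that scaffold, and the functions of $V$ form an unbounded family.

By (F1) and density, a $\PP(\bQ_0)$-generic set is not split by any ground model set. Any $\aleph_1$ subsets of $\omega$ lie in a single $V_\delta$. So the argument at the beginning of Case (2) gives, for each $F_\sigma$ ideal $\I$, an $\I$-positive set which is not split by any of them. This proves that $\mathfrak s=\aleph_2$ and that $2^{\omega_1}$ is an $\I$-space.

For the last assertion we use a standard argument (cf.\ \cite{KuS}). Take an unbounded family $(f_\alpha)_{\alpha<\omega_1}$ of increasing functions, and put $\xi_{k,n}(\alpha)=1$ exactly when $n\le f_\alpha(k)$. All columns converge to $0$, so $0$ is the only candidate for $\xi$. But for any $K$ and $(N_k)$ there is $\alpha$ with $\min N_k\le f_\alpha(k)$ for infinitely many $k\in K$.
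\end{proof}

\section{The van der Waerden ideal in the Kat\v{e}tov order}

To apply Theorem~\ref{thm:CH} to $\cW$, we need the following fact, which is the subject of part of \cite[Question~7.8]{FKK}. It is not used in the proof of Theorem~\ref{thm:A}.

\begin{proposition}\label{prop:katetov}
$\cW\not\le_K\cR$, $\cW\not\le_K\cH$ and $\cW\not\le_K\cD$.
\end{proposition}

\begin{proof}
Since $\cD\subseteq\cH$, it is enough to treat $\cR$ and $\cH$. For each function $f$ we find a positive set whose image has no nonconstant four-term progression.

\emph{Case of $\cR$.} Let $f:[\omega]^2\to\omega$. By the Erd\H{o}s--Rado canonical theorem \cite{ER}, there is an infinite $D$ such that $f\res[D]^2$ is one-to-one, or depends only on the minimum, or depends only on the maximum. In the last two cases we can shrink $D$ so that the image is a singleton or is lacunary.

In the first case, use Ramsey's theorem to shrink $D$ so that whether $f(e_1),\dots,f(e_4)$ is a progression depends only on the order pattern of the pairs $e_1,\dots,e_4$. Suppose that a pattern of four distinct pairs gives a progression. Realize it by vertices that are not consecutive in $D$. If a vertex of $e_1$ were missing from two of the other pairs, we could move it without changing the pattern or those two terms. The progression would stay the same while $e_1$ changed, contradicting injectivity. So each vertex of $e_1$ is missing from at most one other pair. Then one of $e_2,e_3,e_4$ equals $e_1$, a contradiction.

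\emph{Case of $\cH$.} Let $f:\omega\to\omega$. Apply Taylor's canonical theorem \cite{Ta} to binary expansions. It gives numbers $e_0,e_1,\dots$ with successive binary supports such that, on $S=\FS(\{e_i:i\in\omega\})$, the value of $f$ depends only on the first summand, or depends only on the last summand, or determines the last summand. In the first two cases we again pass to a subsequence with a constant or lacunary image. So assume that $f$ is finite-to-one on $S$.

Let $p=p+p$ be an ultrafilter containing all the sets $\FS(\{e_i:i\ge m\})$ (see \cite{HS}). Below, ``most'' refers to $p$. Thus a property holds for most $z$ exactly when it holds at $x+y$ for most $x$ and then most $y$. Let $g(\sigma)$ be the class of $y\mapsto f(\sigma+y)$ in the torsion-free group $\mathbb Z^\omega/p$. Idempotence gives two facts.
\begin{itemize}
\item[(i)] If $g(\sigma)=g(\sigma')$, then $g(\sigma+x)=g(\sigma'+x)$ for most $x$.
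\item[(ii)] If an integer combination $\sum_i\alpha_ig(\sigma_i+x)$ has a constant value $[c]$ for most $x$, then $[c]=\sum_i\alpha_ig(\sigma_i)$.
\end{itemize}
The first is immediate. For the second, put $H(x)=\sum_i\alpha_if(\sigma_i+x)$. Let $A\in p$ be the set of $x$ such that $H(x+y)=c(y)$ for most $y$. Pick $x_0\in A$ with $A-x_0\in p$. For most $x$ and then most $y$, we have
\[
c(x+y)=H(x_0+x+y)=c(y)=H(x+y).
\]
Hence $c(z)=H(z)$ for most $z$, which is (ii).

Call a finite $\Sigma\subseteq\omega$ \emph{good} if $g[\Sigma]$ has no nonconstant three-term progression. If $\Sigma$ is good, then so is $\Sigma\cup(\Sigma+x)$ for most $x$. Indeed, suppose that $g(\sigma_i+\varepsilon_ix)$, $i=1,2,3$, is a progression for most $x$, where $\sigma_i\in\Sigma$ and $\varepsilon_i\in\{0,1\}$. By (ii), the $g(\sigma_i)$ form a progression, so they are equal. Two of the $\varepsilon_i$ coincide. By (i), for most $x$ two of the terms are equal, and hence all three are.

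Now choose $y_n\in S$ inductively, each using only summands $e_i$ beyond those used before. Put $\Sigma_n=\{0\}\cup\FS(\{y_l:l<n\})$, and let $m_n=\max(\{0\}\cup f[\Sigma_n\setminus\{0\}])$. We require that:
\begin{itemize}
\item $\Sigma_{n+1}$ is good;
\item $f[\Sigma_n+y_n]$ has no nonconstant three-term progression;
\item all elements of $f[\Sigma_n+y_n]$ exceed $3m_n$.
\end{itemize}
Each requirement holds for most $y_n$. For the second this is because $\Sigma_n$ is good, and for the third because $f$ is finite-to-one on $S$.

Suppose that $f[\Sigma_{n+1}\setminus\{0\}]$ contains an increasing four-term progression, with $n$ least possible. Its last term exceeds $3m_n$, so its second term exceeds $m_n$. Then its last three terms lie in $f[\Sigma_n+y_n]$, a contradiction. Thus $f[\FS(\{y_n:n\in\omega\})]\in\cW$.
\end{proof}

\section{Consequences and questions}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
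All six statements hold in $V_{\omega_2}$ by Corollary~\ref{cor:rho}, since $\cW$ and $\I_{1/n}$ are $F_\sigma$. All six fail under CH, by Theorem~\ref{thm:CH} and Proposition~\ref{prop:katetov}.
\end{proof}

\begin{corollary}
The assumption of CH cannot be removed from Theorems~14.3, 15.2, 16.1 and~17.2 of \cite{FKK}. In $V_{\omega_2}$ their conclusions fail when $\rho_1$ is any of the three functions from the introduction and $\rho_2$ is the function associated with $\I_{1/n}$.
\end{corollary}

\begin{proof}
These pairs satisfy the combinatorial hypotheses of the four theorems, and neither $\rho_2\le_K\rho_1$ nor $\I_{\rho_2}\le_K\I_{\rho_1}$ holds \cite[Propositions~4.3 and~6.7, Theorem~7.7]{FKK}. By Corollary~\ref{cor:rho}, no space with unique limits of sequences lies in $\FinBW(\rho_1)\setminus\FinBW(\rho_2)$.
\end{proof}

\begin{remark}
Fan compactness is related to Arhangel'skii's property $\alpha_3$. Corral and Hru\v{s}\'ak \cite{CH} obtain, from $\mathfrak c\le\aleph_2$, an almost disjoint family whose Franklin space is Fr\'echet and $\alpha_3$ but not bisequential. Theorem~\ref{thm:main} does not assert that fan compact spaces are bisequential. It does imply the following in $V_{\omega_2}$. If an almost disjoint family is included in an $F_\sigma$ ideal $\I$, and each $\I$-positive set has infinite intersection with one of its members, then its Franklin space is not fan compact. We have not compared this restriction with the details of the constructions in \cite{CH}.
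\end{remark}

Our model satisfies $\mathfrak b<\mathfrak s$, and the proof gives no information about the two questions below.

\begin{question}
Does $\mathfrak s\le\mathfrak b$ imply that there is a Hausdorff Hindman space which is not van der Waerden?
\end{question}

\begin{question}
Is it consistent that van der Waerden spaces and $\I_{1/n}$-spaces coincide among Hausdorff spaces?
\end{question}

\end{document}
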